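\documentclass{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{The Conifold Gap by Gaussian Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the conifold gap theorem of Chen, Chen, Fang, and Zong for the topological recursion of toric mirror curves. On each fiber we join the spectral data by a straight line to Gaussian and Airy data with the same vanishing period. Along this line the derivative of the free energy is an integral over circles that stay away from the node, so it is holomorphic across the conifold divisor. Separating and nonseparating nodes are treated together, in any transverse family with spectator parameters.
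\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}

When a cycle of a Calabi--Yau threefold shrinks to a node, the free energies of the topological string are expected to diverge in a way that does not depend on the threefold. Ghoshal and Vafa \cite{GhV95} identified the leading singularity. The \emph{conifold gap condition} of Huang and Klemm \cite{HK07} and of Huang, Klemm, and Quackenbush \cite{HKQ09} says that there is no other singular term: if $t$ is the normalized period of the shrinking cycle, then
\[
F_g=\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}+O(1),\qquad g\geq2,
\]
where $z/(e^z-1)=\sum_kB_kz^k/k!$. The polar term is the genus-$g$ free energy of the Gaussian matrix model, and its coefficient goes back to Harer and Zagier \cite{HZ86}.

In Gromov--Witten theory the gap was proved by Brini \cite{Bri25} for local $\mathbb P^2$ and by Chang, Guo, You, and Zhang \cite{CGYZ26} for the quintic. For the topological recursion of Eynard and Orantin \cite{EO07}, it was proved by Iorgov, Iwaki, Lisovyy, and Zhuravlov \cite{IILZ25} for the Painlev\'e~I curve, and then by Chen, Chen, Fang, and Zong \cite{CCFZ26a} for toric mirror curves in general. This paper gives a short proof of the last result.

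\subsection{Main result}

Consider a local analytic family $H(X,Y;q,s)=0$ of compactified mirror curves of a smooth toric Calabi--Yau threefold, with a generic one-node degeneration at $(q,s)=(0,s_0)$. The parameter $q$ smooths the node, and the spectator parameters $s$, which may be absent, run along the conifold divisor. Fix a good integer framing $f$, a conifold-adapted marking, and an orientation of the vanishing cycle $\gamma$, and put
\[
x=\log X+f\log Y,\qquad y=\log Y,\qquad t=\frac1{2\pi i}\int_\gamma y\,dx .
\]
Let $F_g^c$ be the genus-$g$ free energy of the recursion for $y\,dx$ and the bidifferential normalized in this marking. All these terms are defined in Section~\ref{sec:setup}.

\begin{thm}[{Conifold gap \cite[Theorem~1.1]{CCFZ26a}}]\label{thm:main}
The functions $(t,s)$ are holomorphic coordinates near $(0,s_0)$, and the singular fibers are those with $t=0$. There is a product neighborhood $U_{\rm sp}\times D_t$ on which, for every $g\geq2$ and $t\neq0$,
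\begin{equation}\label{eq:gap}
F_g^c(s,t)=\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}+H_g^{\rm gap}(s,t)
\end{equation}
with a unique $H_g^{\rm gap}\in\Ocal(U_{\rm sp}\times D_t)$. The node may be separating or nonseparating. One disc $D_t$ serves along any compact subset of the conifold divisor on which the hypotheses hold.
\end{thm}

The neighborhood is independent of $g$, and Theorem~\ref{thm:formula} gives an integral formula for $H_g^{\rm gap}$.

We know of three earlier proofs, all due to Chen, Chen, Fang, and Zong. The first \cite{CCFZ26a} bounds $(2-2g-t\partial_t)F_g^c$ and computes $\lim t^{2g-2}F_g^c$. It uses sewing expansions, estimates at two scales, special geometry on the moving compact curve, and descent from a double cover of the base. The second \cite{CCFZ26b} is the closest to ours. It compares the curve with its normalization and a Gaussian neck of the same period, and integrates variational formulas, written on the boundary of the neck, into a sum over graphs. The edges are computed by sewing and the Gaussian vertices by Wick pairings; the sum is then shown to have positive order in $t$, to be finite at each order, and to converge. The third \cite{CCFZ26c} controls a similar graph sum by the $x$--$y$ swap and takes its geometric estimates from \cite{CCFZ26a}. The last two papers also identify $H_g^{\rm gap}(s,0)$, which we do not discuss.

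\subsection{Method}

We keep the Gaussian comparison of \cite{CCFZ26b}, but we do not expand around it. Fix a smooth fiber. The recursion sees only the surface $\Sigma$ made of the neck and of one disc around each remaining ramification point, together with the odd part $\eta$ of $y\,dx$ and the bidifferential $B$. On the same surface let $(\eta^0,B^0)$ be Gaussian data of period $t$ on the neck and Airy data on the discs, and put
\[
\eta^\tau=\eta^0+\tau(\eta-\eta^0),\qquad B^\tau=B^0+\tau(B-B^0).
\]
The free energy $F_g^\tau$ of these data is the polar term of \eqref{eq:gap} at $\tau=0$ and is $F_g^c$ at $\tau=1$.

The proof then consists of two observations. First, $\eta-\eta^0$ and $B-B^0$ have no period around the neck. They therefore have single-valued primitives, and $\partial_\tau F_g^\tau$ is an integral of correlators against these primitives over fixed circles near the boundary of $\Sigma$. This is where the choice of $t$ matters. Second, the recursion itself can be run on such circles, where nothing degenerates as $t\to0$. Hence $\int_0^1\partial_\tau F_g^\tau\,d\tau$ is holomorphic at $t=0$, which is the theorem. No scaling limit, sewing expansion, graph sum, or Gaussian moment is needed.

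The individual tools are known. The neck coordinates are those of \cite{CCFZ26a,CCFZ26b}. Contours enclosing colliding ramification points are used in \cite{BBCKS23,IILZ25} and \cite[Theorem~3.6]{CCFZ26a}. The extension of $B$ to a nodal fiber is classical \cite{Fay73,Yam80}. The variational formula goes back to \cite{EO07}; see \cite[Appendix~A]{ABDKS24}, which also credits Kazarian, for its local form and \cite{CCFZ26c} for the passage to free energies. Interpolation to a Gaussian potential is a standard way to compute a matrix integral \cite{BG13}. What we add is that the contour argument applies along the whole segment, so that a single derivative replaces the expansions.

The proof is self-contained apart from textbook complex geometry and two standard facts about the recursion: the symmetry of the correlators and the value of the Gaussian free energy. Section~\ref{sec:setup} contains the definitions and the coordinates, Section~\ref{sec:tame} the behavior on the boundary circles, and Section~\ref{sec:variation} the variational formula. Section~\ref{sec:assembly} puts them together.

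\subsection{Statement on the use of artificial intelligence}

This paper was written by an AI system, Claude. It has not been checked by a human reader.

\section{Setup and the neck coordinates}\label{sec:setup}

This section states the hypotheses and conventions and reduces each smooth fiber to an annulus and finitely many discs. Throughout, $\oint$ denotes a contour integral divided by $2\pi i$.

\subsection{Toric families, framing, and marking}

Let $H(X,Y;q,s)$ be a Laurent polynomial in $X,Y$ with a fixed two-dimensional Newton polygon $\Delta$ and with coefficients holomorphic near $(0,s_0)$. Let $C_{q,s}$ be the closure of $\{H=0\}\subset(\C^*)^2$ in the toric surface of $\Delta$. It is an ample divisor, hence connected. Its points on the toric boundary are the \emph{punctures}. The family has a \emph{generic one-node degeneration} at $(0,s_0)$ if:
\begin{enumerate}[label=\textup{(\roman*)}]
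\item $C_{0,s_0}$ is reduced, and its only singular point is an ordinary node in $(\C^*)^2$;
\item $\partial_qH\neq0$ at this node;
\item the coefficients at the vertices of $\Delta$ are nonzero, and the punctures form pairwise disjoint holomorphic sections of the family.
\end{enumerate}

For every integer $f$, branches of $x=\log X+f\log Y$ and $y=\log Y$ are local coordinates on the torus. We call $f$ \emph{good} if, on the normalization of $C_{0,s_0}$, the form $dx$ has a pole at each puncture, is nonzero at both preimages of the node, and has only simple zeros. The good framings of \cite{CCFZ26a} have these properties. Each puncture and each preimage of the node rules out at most one $f$, and a multiple zero makes $f$ a critical value of $-d\log X/d\log Y$. So all but finitely many integers are good.

For the \emph{conifold-adapted marking}, take the $A$-cycles of a symplectic basis on each component of the normalization, draw them away from the preimages of the node, and carry them to the nearby fibers. If the node is nonseparating, add $\gamma$. On a smooth fiber, $B$ is the symmetric bidifferential with zero $A$-periods whose only pole is a double pole of biresidue one on the diagonal.

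\subsection{Recursion conventions and local spectral curves}

On a smooth fiber let $R$ be the set of zeros of $dx$, and let $r\mapsto\bar r$ be the deck involution of $x$ near $R$. The words \emph{even} and \emph{odd} refer to pullback by this involution. For a list $I$ of $n$ points we abbreviate $\omega_{g,n}(I)$ to $\omega_g(I)$; it is zero if $g<0$, and is called \emph{stable} if $2g-2+n>0$. Put
\begin{equation}\label{eq:Q}
Q_g(u,v;I)=\omega_{g-1}(u,v,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1}(u,I_1)\,\omega_{g_2}(v,I_2),
\end{equation}
and let $S_g(u,v;I)$ be the same sum without the terms containing $\omega_{0,1}$. Starting from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, the stable correlators and the free energies for $g\geq2$ are
\begin{align}
\omega_g(p,I)&=\sum_{a\in R}\Res_{r=a}\frac{\frac12\int_{\bar r}^rB(p,\cdot)}{\omega_{0,1}(r)-\omega_{0,1}(\bar r)}\,S_g(r,\bar r;I),\label{eq:recursion}\\
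F_g&=\frac1{2-2g}\sum_{a\in R}\Res_{p=a}\Phi(p)\,\omega_g(p),\qquad d\Phi=\omega_{0,1}\text{ near }R.\label{eq:free-energy}
\end{align}
These are the conventions of \cite{CCFZ26a} and \cite{IKT23}, and they define $F_g^c$.

The formulas involve only germs at $R$, so they also apply to a \emph{local spectral curve} $(\Sigma,\eta,B)$. By this we mean the following data:
\begin{itemize}
\item a Riemann surface $\Sigma$ with a holomorphic involution whose fixed set $R$ is finite and meets every component;
\item an odd holomorphic one-form $\omega_{0,1}=\eta$ with zeros of order exactly two at $R$ and no other zeros;
\item a symmetric bidifferential $B$ whose only pole is a double pole of biresidue one on the diagonal.
\end{itemize}
We use the standard fact that the stable correlators are symmetric and have poles only at $R$ in each variable; see \cite[Theorems~4.2 and~4.6]{EO07} and, for local curves, \cite[Theorem~3.7]{DOSS14}. They are also \emph{homogeneous}: by induction in \eqref{eq:recursion}, replacing $\eta$ by $\mu\eta$ multiplies $\omega_{g,n}$ by $\mu^{2-2g-n}$, and hence $F_g$ by $\mu^{2-2g}$.

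For a one-form $\alpha$ that is meromorphic near $R$ and has no residues, put
\[
\Pcal\alpha(p)=\sum_{a\in R}\Res_{r=a}\alpha(r)\int_a^rB(p,\cdot).
\]
The pole of $B$ shows that $\Pcal\alpha-\alpha$ is holomorphic at $R$. Since $\Pcal$ kills forms holomorphic at $R$, we have $\Pcal^2=\Pcal$. The next lemma is the usual reformulation of the recursion \cite{BEO15,BS17}.

\begin{lem}[Loop equations]\label{lem:loop}
On a local spectral curve, let the points of $I$ lie off $R$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\omega_g(\cdot,I)$ is stable, it equals $\Pcal\alpha$ for the odd form $\alpha(r)=S_g(r,\bar r;I)/(2\eta(r))$. In particular it is fixed by $\Pcal$.
\item For all $g$ and $I$, the form $\omega_g(r,I)+\omega_g(\bar r,I)$ is holomorphic at $R$, and the quadratic differential $Q_g(r,\bar r;I)$ vanishes to order at least two at $R$.
\end{enumerate}
\end{lem}

\begin{proof}
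By symmetry $S_g(r,\bar r;I)$ is even, so $\alpha$ is odd. An odd form has no residue at a fixed point. Hence only the odd part $\frac12\int_{\bar r}^rB(p,\cdot)$ of $\int_a^rB(p,\cdot)$ contributes to $\Pcal\alpha$, and (1) is \eqref{eq:recursion}.

In the stable case write $\omega_g(\cdot,I)=\alpha+\theta$ with $\theta$ holomorphic at $R$. The two expressions in (2) are then $\theta(r)+\theta(\bar r)$ and $\eta(r)(\theta(\bar r)-\theta(r))$. In the two unstable cases $\omega_g(\cdot,I)$ is holomorphic at $R$, and each term of $Q_g$ is $\eta$ times a form holomorphic at $R$.
\end{proof}

The even part of $y\,dx$ cancels in \eqref{eq:recursion}. By (1), a stable correlator has zero residue against every even holomorphic function, so this even part and the constants in $\Phi$ drop out of \eqref{eq:free-energy} as well. We may therefore replace $y\,dx$ by its odd part $\eta$.

\subsection{The neck and the exact period}

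All coordinates and coefficients in the next proposition depend holomorphically on the parameters, including those of the singular fibers.

\begin{prop}[Neck and disc coordinates]\label{prop:charts}
There are coordinates $(\lambda,s)$ on a polydisc $T$ centered at $(0,s_0)$, and a number $\rho>0$ with $|\lambda|<\rho^2$ on $T$, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A fiber is singular exactly when $\lambda=0$. Near the node it is the neck
\[
N=\{zw=\lambda,\ |z|<3\rho,\ |w|<3\rho\},
\]
and $\gamma$ is the counterclockwise circle $|z|=2\rho$. For $\lambda\neq0$ the zeros of $dx$ in $N$ are the two points $z=w$, the deck involution exchanges $z$ and $w$, and $\eta=M\,(z-w)^2\,dz/z$ with $M$ a holomorphic function of $z+w$.
\item The other zeros of $dx$ are the centers of finitely many discs $U_a=\{|\xi_a|<3\rho\}$, disjoint from each other and from $N$. On $U_a$ the deck involution is $\xi_a\mapsto-\xi_a$, and $\eta=M_a\,\xi_a^2\,d\xi_a$ with $M_a$ holomorphic and $m_a:=M_a(0)\neq0$.
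\item We have $t=-2m\lambda$ for a nowhere vanishing $m\in\Ocal(T)$.
\item We have $|M/m-1|<\frac12$ on $N$ and $|M_a/m_a-1|<\frac12$ on $U_a$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the neck.} Use $(x,y)$ as coordinates near the node. Since $dx$ is nonzero on both branches, $\partial_y^2H\neq0$ at the node. Weierstrass preparation writes $H$ as a unit times $(y-y_0(x))^2-W(x)$. At the base point $W$ has a zero of order exactly two, because the node is ordinary. A second preparation gives
\[
W=M(x)^2\bigl((x-c)^2-4\lambda\bigr),
\]
where $M$ is a unit and $c,\lambda$ are functions of $(q,s)$ with $\lambda(0,s_0)=0$. At the node $\partial_qH$ is a nonzero multiple of $\partial_q\lambda$, so $(\lambda,s)$ are coordinates. Define $z,w$ by
\[
x=c+z+w,\qquad y=y_0(x)+M(x)(z-w).
\]
The curve becomes $zw=\lambda$, and on it $dx=(z-w)\,dz/z$. Changing the sign of $M$ exchanges $z$ and $w$, which lets us match the orientation of $\gamma$. Away from the node, nearby fibers stay smooth. This proves (1).

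\emph{Step 2: the discs.} A zero of $dx$ on the central normalization is simple and lies at a smooth point of the curve in the torus. The Morse lemma with parameters gives a fiber coordinate with $x=x_a(\lambda,s)+\xi_a^2$. Since $(x,y)$ are ambient coordinates, $dy\neq0$ at $\xi_a=0$, so $m_a\neq0$. Near a puncture section $\{\zeta=0\}$, the function $XY^f$ is $\zeta^k$ times a unit with $k\neq0$, so $dx=(k+O(\zeta))\,d\zeta/\zeta$ has no zero. On the rest of the central fiber $dx$ does not vanish, and by compactness this persists on nearby fibers.

\emph{Step 3: the period.} The even part $y_0(x)\,dx$ is exact on $N$. Expand $M\,(z-w)^2=\sum c_{ij}z^iw^j$, so that $c_{00}=0$ and $c_{11}=-2M(c)$. Then
\[
t=\oint_\gamma\eta=\sum_{i\geq1}c_{ii}\lambda^i=-2m\lambda,
\]
where $m$ is holomorphic and equals $M(c)$ at $\lambda=0$. Taking first $\rho$ and then $T$ small gives (3) and (4).
\end{proof}

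For $\lambda\neq0$ put $\Sigma=N\sqcup\bigsqcup_aU_a$. Then $(\Sigma,\eta,B)$ is a local spectral curve with free energies $F_g^c$.

\section{The Gaussian interpolation on the collars}\label{sec:tame}

This section defines the interpolating data and shows that, near the boundary of $\Sigma$, everything built from them extends holomorphically to $\lambda=0$.

\subsection{The reference data and the bidifferential}

Define
\begin{equation}\label{eq:reference}
\begin{aligned}
\eta^0&=m\,(z-w)^2\,\frac{dz}z, & B^0&=\frac{dz\,dz'}{(z-z')^2}=\frac{dw\,dw'}{(w-w')^2} &&\text{on }N,\\
\eta^0&=m_a\,\xi_a^2\,d\xi_a, & B^0&=\frac{d\xi_a\,d\xi_a'}{(\xi_a-\xi_a')^2} &&\text{on }U_a,
\end{aligned}
\end{equation}
and let $B^0=0$ when its arguments lie on different components. For $|\tau|<2$ put
\[
\eta^\tau=\eta^0+\tau(\eta-\eta^0),\qquad B^\tau=B^0+\tau(B-B^0).
\]
By Proposition~\ref{prop:charts}(4), $\eta^\tau/\eta^0$ has no zeros, so $(\Sigma,\eta^\tau,B^\tau)$ is a local spectral curve. Write $\omega_g^\tau$ and $F_g^\tau$ for its correlators and free energies.

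Let $\xi$ run over the coordinates $z,w,\xi_a$. The \emph{collars} $\{\rho<|\xi|<3\rho\}$ are pairwise disjoint and avoid $R$, because $|\lambda|<\rho^2$. In these coordinates their union $E$ is one fixed surface contained in every fiber, singular or not. The involution acts on $E$ without fixed points and independently of the parameters. For $\rho<\ell<3\rho$ let $\Gamma_\ell\subset E$ be the sum of the counterclockwise circles $|\xi|=\ell$. For $\lambda\neq0$ it is the oriented boundary of a compact invariant subsurface of $\Sigma$ containing $R$.

A family of functions or multidifferentials on $\Sigma^n$, given for $\lambda\neq0$, is called \emph{tame} if its coefficient in the collar coordinates extends holomorphically to $E^n\times T$, jointly with $\tau$ if $\tau$ occurs. For example, $z$ and $w$ are tame, since on either collar of $N$ each of them is $\xi$ or $\lambda/\xi$. Hence $\eta^\tau$ is tame, and so is $1/\eta^\tau$, because $z\neq w$ on the collars.

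\begin{lem}[The bidifferential across the nodal fiber]\label{lem:B}
The bidifferential $B-B^0$ is holomorphic on $\Sigma^2$, has zero $\gamma$-period in each variable, and is tame.
\end{lem}

\begin{proof}
The diagonal poles cancel. The form $B^0(p,\cdot)$ is exact, the form $B(p,\cdot)$ has no residue, and $\gamma$ is either an $A$-cycle or null-homologous on the compact fiber. It remains to prove tameness.

\emph{Step 1: a vector bundle of differentials.} Let $C$ be any fiber, $h$ its arithmetic genus, $K_C$ its dualizing sheaf, and $p\in E$. The space $V=H^0(C,K_C(2p))$ consists of the one-forms on the normalization with at most a double pole at $p$, at most simple poles with opposite residues at the preimages of the node if there is one, and no other poles. Their residue at $p$ is zero by the residue theorem. As $C$ is connected and reduced, $H^0(C,\Ocal(-2p))=0$, and Riemann--Roch gives $\dim V=h+1$.

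Grauert's theorem \cite[Theorem~I.8.5]{BHPV04} says that, for a line bundle on a proper flat family over a manifold, if the spaces of sections on the fibers have constant dimension, then the direct image is locally free with these spaces as its fibers. Apply it to the relative dualizing sheaf twisted by $2p$. The spaces $V$ then form a holomorphic vector bundle over $E\times T$, whose sections are families of forms holomorphic in $(p,\lambda,s)$.

\emph{Step 2: normalization.} Consider $h+1$ functionals on $V$: the coefficient of $(\xi-\xi(p))^{-2}d\xi$ at $p$, and the $h$ periods on the $A$-cycles. They vary holomorphically, since locally on $E\times T$ the cycles can be drawn away from $p$ and from the node. Suppose that they all vanish on $\alpha\in V$. Then $\alpha$ has no pole at $p$. It has no residue at the preimages of the node: in the nonseparating case $\gamma$ is an $A$-cycle, and in the separating case the residue theorem applies on each component. So $\alpha$ is holomorphic on the normalization with zero $A$-periods, and $\alpha=0$.

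The functionals therefore trivialize the bundle. The section with coordinates $(1,0,\dots,0)$ is holomorphic, and for $\lambda\neq0$ it is $B(p,\cdot)/d\xi(p)$. Thus $B$ extends to $E^2\times T$, holomorphically except for the term $d\xi\,d\xi'/(\xi-\xi')^2$ on the diagonal. The same holds for $B^0$, which between the two collars of $N$ equals $-\lambda\,dz\,dw'/(zw'-\lambda)^2$, where $|zw'|>\rho^2>|\lambda|$.
\end{proof}

\begin{lem}[Tame primitives]\label{lem:primitives}
There are tame holomorphic functions $\phi$ on $\Sigma$ and $b$ on $\Sigma^2$, with $b$ symmetric, such that
\[
\eta-\eta^0=d\phi,\qquad (B-B^0)(u,v)=d_ud_vb(u,v).
\]
\end{lem}

\begin{proof}
Let $\alpha$ be a holomorphic one-form on $\Sigma$ with zero $\gamma$-period. Its Laurent series on $N$ has no term $dz/z$. On each component of $\Sigma$ we can therefore write
\[
\alpha=\sum_\xi\sum_{k\geq1}\Bigl(\oint_{|\xi|=\ell}\xi^{-k}\alpha\Bigr)\,\xi^{k-1}d\xi,
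\]
where $\xi$ runs over $z,w$ on $N$ and is $\xi_a$ on $U_a$. Termwise integration gives a primitive $J\alpha$, which inside $\Gamma_\ell$ is
\[
J\alpha(p)=-\sum_\xi\oint_{|\xi(u)|=\ell}\log\Bigl(1-\frac{\xi(p)}{\xi(u)}\Bigr)\alpha(u).
\]
The functions $\xi$ are tame and $\ell$ may be taken close to $3\rho$. So $J$ preserves tameness, also when $\alpha$ depends on further points.

Now $\oint_\gamma\eta^0=-2m\lambda=t=\oint_\gamma\eta$, and we take $\phi=J(\eta-\eta^0)$. By Lemma~\ref{lem:B}, applying $J$ to $B-B^0$ in both variables gives $b$.
\end{proof}

\subsection{Tameness of stable correlators}

The residues at the two colliding points are now taken together, as an integral over the collars.

\begin{prop}[Recursion on the collars]\label{prop:tame}
Every stable correlator of $(\Sigma,\eta^\tau,B^\tau)$ is tame.
\end{prop}

\begin{proof}
We use induction on $2g-2+n$. Let $p$ lie in the collar with coordinate $\xi$. As a form in $r$, $B^\tau(p,r)$ has the single-valued primitive
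\[
G(p,r)=\frac{d\xi(p)}{\xi(p)-\xi(r)}+\tau\,d_pb(p,r),
\]
where the first term is omitted if $p$ and $r$ lie on different components of $\Sigma$. Suppose that $p$ and the points of $I$ lie outside $\Gamma_\ell$. Lemma~\ref{lem:loop}(1) and the residue theorem give
\[
\omega_g^\tau(p,I)=\oint_{r\in\Gamma_\ell}G(p,r)\,\frac{S_g^\tau(r,\bar r;I)}{2\eta^\tau(r)},
\]
since the only poles inside $\Gamma_\ell$ are at $R$.

On the contour, $r$ and $\bar r$ are points of $E$ distinct from each other, from $p$, and from the points of $I$. By Lemmas~\ref{lem:B} and~\ref{lem:primitives}, $G$ and the factors $B^\tau$ in $S_g^\tau$ extend holomorphically to $\lambda=0$ at such points. So does $1/\eta^\tau$, and so do the stable factors, by induction. The contour is compact and independent of the parameters, so the integral extends holomorphically too. Letting $\ell$ decrease to $\rho$ covers all positions of $p$ and $I$ in $E$.
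\end{proof}

\section{Exact deformations and the variation of the free energy}\label{sec:variation}

This section proves the variational formula in the form we need. The surface and the involution are fixed, and no degeneration is involved.

Let $(\Sigma,\eta^\tau,B^\tau)$ be any local spectral curves with a common surface and involution, depending holomorphically on $\tau$. We write a dot for $\partial_\tau$ and drop the superscript. Assume that
\[
\dot\eta=d\phi,\qquad \dot B(u,v)=d_ud_vb(u,v),
\]
with $\phi$ holomorphic on $\Sigma$ and $b$ holomorphic and symmetric on $\Sigma^2$. Let $\Gamma$ bound a compact subsurface with $R$ in its interior. For points $I$ inside $\Gamma$ and off $R$, and also for $I=\emptyset$ if $g\geq2$, define
\begin{equation}\label{eq:delta}
\delta\omega_g(I)=\oint_u\phi(u)\,\omega_g(u,I)+\frac12\oint_u\oint_vb(u,v)\,Q_g(u,v;I),
\end{equation}
where $u$ and $v$ run over $\Gamma$. Terms containing $\eta(u)$ or $\eta(v)$ integrate to zero by Cauchy's theorem, so $Q_g$ may be replaced by $S_g$ here.

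\begin{prop}[Variation under an exact deformation]\label{prop:variation}
For all $g$ and all nonempty $I$ we have $\dot\omega_g(I)=\delta\omega_g(I)$. For $g\geq2$ we have $\dot F_g=\delta\omega_g(\emptyset)$.
\end{prop}

\begin{proof}
\emph{Step 1: the unstable types.} The pole of $B$ gives
\[
\delta\omega_0(p)=d\phi(p),\qquad
\delta\omega_0(p,p')=\oint_u\phi(u)\,\omega_0(u,p,p')+d_pd_{p'}b(p,p').
\]
By Lemma~\ref{lem:loop}(1), $\omega_{0,3}$ has at most double poles at $R$ and no residues. Since $d\phi=\dot\eta$ vanishes at $R$, the remaining integral is zero. This proves the claim for $\omega_{0,1}$ and $\omega_{0,2}$.

\emph{Step 2: the linearized loop equations.} In each term of $\delta\omega_g(r,I)$ the point $r$ occurs in exactly one correlator. By Lemma~\ref{lem:loop}(2), $\delta\omega_g(r,I)+\delta\omega_g(\bar r,I)$ is holomorphic at $R$.

Define $\delta Q_g$ from \eqref{eq:Q} by the Leibniz rule. We claim that
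\begin{equation}\label{eq:deltaQ}
\begin{split}
\delta Q_g(r,\bar r;I)={}&\oint_u\phi(u)\,Q_g(r,\bar r;u,I)+\frac12\oint_u\oint_vb(u,v)\biggl[Q_{g-1}(r,\bar r;u,v,I)\\
&\quad+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\Bigl(Q_{g_1}(r,\bar r;u,I_1)\,\omega_{g_2}(v,I_2)+(u\leftrightarrow v)\Bigr)\biggr].
\end{split}
\end{equation}
The terms with $\phi$ agree, because both sides insert $u$ into one factor in all possible ways. For the terms with $b$, consider the eleven partitions of $\{r,\bar r,u,v\}$ in which some block meets both $\{r,\bar r\}$ and $\{u,v\}$. To a partition with $k$ blocks attach the product of one correlator per block, summed over all distributions of $I$ among the blocks and all genera with total $g+k-3$. On both sides of \eqref{eq:deltaQ}, $\frac12b$ is integrated against the sum of these eleven expressions. The left side groups them as $5+3+3$, according as neither of $r,\bar r$ is alone in its block, $r$ is, or $\bar r$ is. The right side groups them in the same way by $u,v$. This proves \eqref{eq:deltaQ}.

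No block equals $\{u,v\}$, so the integrands have no pole at $u=v$. By Lemma~\ref{lem:loop}(2), the right side of \eqref{eq:deltaQ} vanishes to order at least two at $R$.

\emph{Step 3: the induction.} Put $e=\dot\omega-\delta\omega$. Let $\omega_g(p,I)$ be stable, and assume that $e$ vanishes for all smaller values of $2g-2+n$. Then
\[
(\dot Q_g-\delta Q_g)(r,\bar r;I)=\eta(r)\bigl(e_g(\bar r,I)-e_g(r,I)\bigr).
\]
Step~2 and the $\tau$-derivative of Lemma~\ref{lem:loop}(2) show that the left side vanishes to order at least two at $R$, and that $e_g(r,I)+e_g(\bar r,I)$ is holomorphic at $R$. Since $\eta$ vanishes to order exactly two, $e_g(\cdot,I)$ is holomorphic at $R$. Thus $\Pcal e_g(\cdot,I)=0$.

Differentiating $\omega_g(\cdot,I)=\Pcal\omega_g(\cdot,I)$ gives
\[
(1-\Pcal)\,\dot\omega_g(p,I)=\dot\Pcal\,\omega_g(p,I)=\oint_vd_pb(p,v)\,\omega_g(v,I).
\]
In $\delta\omega_g(p,I)$, the two terms $B(u,p)\,\omega_g(v,I)$ and $\omega_g(u,I)\,B(v,p)$ together contribute this same integral. It is holomorphic in $p$, so $\Pcal$ kills it. In every other term $p$ lies in a stable correlator, which $\Pcal$ fixes. Hence $(1-\Pcal)e_g(\cdot,I)=0$, and so $e_g(\cdot,I)=0$.

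\emph{Step 4: the free energy.} Write $L\alpha=\sum_{a\in R}\Res_{p=a}\Phi(p)\,\alpha(p)$, so that $(2-2g)F_g=L\,\omega_g(p)$. On small discs around $R$, rescaling $\eta$ is an exact deformation with $\phi=\Phi$ and $b=0$. The result of Step~3 and homogeneity give the dilaton equation
\[
L\,\omega_g(p,I)=(2-2g-|I|)\,\omega_g(I)
\]
for every stable correlator $\omega_g(I)$. It holds first for $I$ in the small discs, and then on all of $\Sigma$ by analytic continuation.

Let $g\geq2$. Since $L\,B(u,p)=0$, the dilaton equation gives $L\,S_g(u,v;p)=(2-2g)\,S_g(u,v;\emptyset)$. Indeed, the factor is $2-2(g-1)-2$ for the first term and $(1-2g_1)+(1-2g_2)$ for each product. As $\dot\Phi-\phi$ is locally constant,
\begin{align*}
(2-2g)\dot F_g&=\oint_u\phi(u)\,\omega_g(u)+L\,\delta\omega_g(p)\\
&=\bigl(1+(1-2g)\bigr)\oint_u\phi(u)\,\omega_g(u)+\frac{2-2g}2\oint_u\oint_vb(u,v)\,S_g(u,v;\emptyset).
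\end{align*}
The last line is $(2-2g)\,\delta\omega_g(\emptyset)$.
\end{proof}

\section{Calibration and assembly of the gap}\label{sec:assembly}

This section evaluates the interpolation of Section~\ref{sec:tame} at $\tau=0$ and integrates from there to $\tau=1$.

\subsection{The reference free energy}

We use the classical value of the Gaussian free energy in the form proved by Iwaki, Koike, and Takei \cite[Theorem~4.9]{IKT23}. For $\nu\neq0$ and the data
\begin{equation}\label{eq:weber}
x=\sqrt\nu\,(\zeta+\zeta^{-1}),\qquad y=\frac{\sqrt\nu}2\,(\zeta-\zeta^{-1}),\qquad B=\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2},
\end{equation}
formulas \eqref{eq:recursion} and \eqref{eq:free-energy} give $F_g=\frac{B_{2g}}{2g(2g-2)}\,\nu^{2-2g}$ for all $g\geq2$.

\begin{lem}[Value at $\tau=0$]\label{lem:reference}
For $\lambda\neq0$ and $g\geq2$ we have $F_g^0=\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}$.
\end{lem}

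\begin{proof}
Since $B^0$ vanishes between different components of $\Sigma$, the recursion runs on each component separately, and $F_g^0$ is the sum of their free energies. On $U_a$, the substitution $\xi_a\mapsto\mu\xi_a$ preserves $B^0$ and multiplies $\eta^0$ by $\mu^3$. By homogeneity the free energy of $U_a$ equals $\mu^{6-6g}$ times itself for every $\mu\neq0$, so it is zero. On $N$, put $z=\sqrt\lambda\,\zeta$. The involution becomes $\zeta\mapsto\zeta^{-1}$, the bidifferential becomes that of \eqref{eq:weber}, and
\[
\eta^0=m\lambda\,(\zeta-\zeta^{-1})^2\,\frac{d\zeta}\zeta=-\frac t2\,(\zeta-\zeta^{-1})^2\,\frac{d\zeta}\zeta .
\]
This is the form $y\,dx$ of \eqref{eq:weber} with $\nu=-t$, and $2-2g$ is even.
\end{proof}

\subsection{Assembly of the gap}

Let $\phi$ and $b$ be the primitives of Lemma~\ref{lem:primitives}, and let $u$ and $v$ run over $\Gamma_{2\rho}$.

\begin{thm}[Integral formula for the remainder]\label{thm:formula}
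For every $g\geq2$, equation \eqref{eq:gap} holds on $T\setminus\{\lambda=0\}$ with
\begin{equation}\label{eq:remainder}
H_g^{\rm gap}=\int_0^1\biggl[\oint_u\phi(u)\,\omega_g^\tau(u)+\frac12\oint_u\oint_vb(u,v)\Bigl(\omega_{g-1}^\tau(u,v)+\sum_{j=1}^{g-1}\omega_j^\tau(u)\,\omega_{g-j}^\tau(v)\Bigr)\biggr]d\tau .
\end{equation}
This function extends holomorphically to $T$.
\end{thm}

\begin{proof}
Fix a point of $T$ with $\lambda\neq0$. By Lemma~\ref{lem:primitives} and Proposition~\ref{prop:variation}, the bracket in \eqref{eq:remainder} is $\partial_\tau F_g^\tau$. Its integral is $F_g^c-F_g^0$, and Lemma~\ref{lem:reference} gives \eqref{eq:gap}.

Since $g\geq2$, every correlator in \eqref{eq:remainder} is stable, hence tame by Proposition~\ref{prop:tame}. The functions $\phi$ and $b$ are tame as well. So \eqref{eq:remainder} integrates functions holomorphic in $(\lambda,s)\in T$ over fixed compact sets, and the result is holomorphic on $T$.
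\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:charts}, $t$ is a unit times $\lambda$. Hence $(t,s)$ are coordinates on a product $U_{\rm sp}\times D_t\subset T$, chosen without reference to $g$, and the singular fibers are those with $t=0$. Theorem~\ref{thm:formula} gives \eqref{eq:gap} with $H_g^{\rm gap}$ jointly holomorphic. This function is unique because $\{t\neq0\}$ is dense. A compact subset of the conifold divisor on which the hypotheses hold is covered by finitely many such products, and we take the smallest of their discs. For a given marking, the remainders agree on overlaps by uniqueness.
\end{proof}

In \cite[Theorem~5.1 and Corollary~5.2]{CCFZ26a} the period is normalized as $c_{\rm per}\int_\gamma y\,dx=2\pi i\,c_{\rm per}\,t$ for an arbitrary $c_{\rm per}\in\C^*$. Rewriting \eqref{eq:gap} in this coordinate multiplies the polar coefficient by $(2\pi i\,c_{\rm per})^{2g-2}$, which gives those statements too.

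\end{document}
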